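\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}\newcommand{\cB}{\mathcal B}
\newcommand{\bm}{\mathbf m}\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\WF}{WF}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}
\title{Unitary Representations of Gauge Groups\\ with a Gap in the Wave Front Set}
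\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The wave front set of a smooth projective unitary representation of a gauge group records the directions in which its currents are singular. Let the fibre be a simple Hilbert--Lie group, of finite or infinite dimension. We show that a representation whose wave front set omits one covector at a point lives, near that point, on finitely many Lipschitz arcs. For compact fibres we identify the representation: along each smooth arc it is quasi-equivalent to the vacuum representation of a loop group. No covariance is assumed. The hypothesis holds for all positive energy representations and all KMS representations of a flow without fixed points. In particular, every smooth positive energy representation of $C^\infty_c(\R,K)$, with $K$ compact and simple, is locally normal. This determines the local structure of the positive energy representations of gauge groups over non-compact manifolds, with no assumption on ground states.
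\end{abstract}

\section*{Introduction}

The best understood unitary representations of gauge groups are those with an energy operator bounded from below. For loop groups of compact groups these are built from highest weight representations (\cite{PS86}). Neeb classified the irreducible semibounded representations of the standard doubly extended Hilbert--loop groups, and he named the projective representations of general gauge groups as the problem beyond (\cite{Ne14}). Janssens and Neeb then proved that, for finite-dimensional fibres and a flow without fixed points, a positive energy representation lives on a one-dimensional submanifold (\cite{JN24}). Over compact manifolds this gives a classification. Over non-compact manifolds their classification needs assumptions on ground states. Even for $C_c^\infty(\R,K)$, it does not say whether a general positive energy representation looks locally like a representation of a loop group.

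We answer this question by working with an invariant that every smooth representation has, whether or not there is a Hamiltonian.

Let $K$ be a $1$-connected simple Hilbert--Lie group. Thus $K$ is compact, or its Lie algebra consists of the skew-hermitian Hilbert--Schmidt operators on a real, complex or quaternionic Hilbert space. Let $\mathcal K\to M$ be a smooth locally trivial group bundle with fibre $K$. For open $U\subseteq M$, let $G_U$ be the identity component of the group of compactly supported smooth sections over $U$, with Lie algebra $\g_U$. Put $G:=G_M$ and $\g:=\g_M$.

By a \emph{representation} of $G$ we mean a smooth unitary representation $(\pi,\cH)$ of a central extension of $G$ by the circle group, in which the circle acts by its identity character. A continuous linear splitting of the Lie algebra extension gives operators $J(\xi)$, $\xi\in\g_\C$, on the smooth vectors. These \emph{currents} are well defined up to scalars. The \emph{support} of $\pi$ is the complement of the union of all open $U$ for which $J(\g_U)$ consists of scalars.

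For a smooth vector $v$, let $\WF[v]\subseteq T^*M\setminus0$ be the closure of the union of the wave front sets of the distributions
\[ C^\infty(M)\to\cH/\C v,\qquad f\mapsto J(f\xi)v\qquad(\xi\in\g).\]
So $(x,q_0)\notin\WF[v]$ means that, in a small chart $U\ni x$ and for every $\xi\in\g_U$, the distance from $J(e^{-i\la q,\cdot\ra}\xi)v$ to $\C v$ decreases rapidly as $q\to\infty$ in a fixed cone around $q_0$. The set $\WF[v]$ is constant on $G$-orbits. Let $\Lambda\subseteq T^*M\setminus 0$ be closed and conic. We say that $\pi$ has \emph{spectrum in $\Lambda$} if each point has a neighborhood $U$ such that the $G_U$-smooth vectors with wave front set in $\Lambda$ span a dense subspace. We call $\Lambda$ \emph{proper at $x$} if $\Lambda_x\neq T^*_xM\setminus0$.

\begin{thmi}[Localization]\label{thm:1}
Suppose that $\pi$ has spectrum in $\Lambda$ and that $\Lambda$ is proper at $x$. Then $x$ has a neighborhood $U$ in which the support $S$ of $\pi$ is a union of finitely many Lipschitz arcs. Every $\xi\in\g_U$ vanishing on $S$ acts by a scalar. The points near which $S$ is a smooth curve are dense in $S\cap U$.
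\end{thmi}

For compact $K$, let $J_0$ denote the currents of the level $k$ vacuum representation of the loop group, restricted to $\R\subseteq\mathbb S^1$. Let $\cA_k(I)$ be the von Neumann algebra generated by the loops supported in a bounded interval $I$. Let $S_1,\dots,S_n\subseteq U$, $n\ge0$, be disjoint arcs, each parametrized by such an interval, and let $\mathcal K$ be trivialized over $U$. We call $\pi$ \emph{of vacuum type on $U$} along these arcs if, for some levels $k_i\in\N$ and a suitable splitting, there is an isomorphism of von Neumann algebras
\[ \overline{\bigotimes}_{i}\,\cA_{k_i}(S_i)\to\pi(G_U)'',\qquad
\bigotimes\nolimits_i e^{J_0(\xi|_{S_i})}\mapsto e^{J(\xi)}\qquad(\xi\in\g_U).\]
For a nowhere vanishing vector field $\mathbf v$ on $M$ we put $\Lambda_{\mathbf v}:=\{q\neq0: q(\mathbf v)\ge0\}$. A \emph{flow box} is a chart $B\times I$, with $B$ a ball and $I$ an interval, in which $\mathbf v=\partial_t$.

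\begin{thmi}[Local classification]\label{thm:2}
Let $K$ be compact.

{\rm(a)} In Theorem~\ref{thm:1}, every point of $S\cap U$ near which $S$ is a smooth curve has a neighborhood on which $\pi$ is of vacuum type along this curve.

{\rm(b)} A representation has spectrum in $\Lambda_{\mathbf v}$ if and only if each point lies in a flow box on which it is of vacuum type along at most one orbit segment, parametrized by $t$.
\end{thmi}

Now let $\R$ act smoothly on $\mathcal K$ by bundle automorphisms covering the flow of $\mathbf v$. Let $\pi$ be a representation of $G\rtimes\R$, with $s\in\R$ acting by $U_s=e^{isP}$. It has \emph{positive energy} if $P$ is bounded from below. It is a \emph{KMS representation} if there is a smooth $U$-invariant unit vector, cyclic for $G$, whose state on $\pi(G)''$ is KMS at some inverse temperature $\beta>0$.

\begin{thmi}[Positive energy and KMS representations]\label{thm:3}
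Every positive energy representation and every KMS representation has spectrum in $\Lambda_{\mathbf v}$. Its support $S$ is a closed one-dimensional submanifold consisting of orbits, and every $\xi\in\g$ vanishing on $S$ acts by a scalar. If $K$ is compact, the representation is of vacuum type on every flow box that is relatively compact in a larger one.
\end{thmi}

\begin{cori}\label{cor:4}
{\rm(a)} For compact $K$, every non-trivial positive energy or KMS representation of $C^\infty_c(\R,K)\rtimes\R$ is quasi-equivalent, on every bounded interval, to the vacuum representation of some level $k$.

{\rm(b)} If $M$ is compact, the currents of a positive energy or KMS representation factor, up to scalars, through a finite direct sum of twisted Hilbert--loop algebras.

{\rm(c)} On a time-oriented Lorentzian manifold of dimension at least two, every representation with spectrum in the closed forward light cone is trivial.
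\end{cori}

{\bf Structure of the paper:} Section~\ref{sec:1} collects facts on cocycles and vacuum modules. In Section~\ref{sec:2} a gap in the wave front set turns the cocycle into a conserved positive flux, and a scaling limit shows that this flux is integer valued. In Section~\ref{sec:3} we use the same gap to construct a positive Hamiltonian on each piece of arc. Section~\ref{sec:4} is the core of the paper. There we expand every state of bounded energy into a norm convergent series of infinitesimal gauge transforms of the vacuum state. Section~\ref{sec:5} assembles the proofs, and Section~\ref{sec:6} lists what remains open.

\medskip
For positive energy representations with finite-dimensional fibres, the localization on $S$ in Theorem~\ref{thm:3} is due to Janssens and Neeb \cite{JN24}, who also treat non-compact semisimple fibres. The new points are the absence of any covariance in Theorems~\ref{thm:1} and~\ref{thm:2}, the KMS case, infinite-dimensional fibres and, above all, the identification of the representation.

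Tanimoto classified the ground states on the line (\cite{Ta11}), and Niestijl studied KMS representations of jet groups (\cite{Ni23}). The local equivalence of the highest weight representations of a loop group is due to Wassermann for $\mathrm{SU}_n$ (\cite{Wa98}); see \cite{He19} for general $K$. Henriques \cite{He19} studies representations of based loop groups that are \emph{assumed} to be normal on intervals and half-lines, and Del Vecchio, Iovieno and Tanimoto \cite{DIT20} prove that these have positive energy. Corollary~\ref{cor:4}(a) is the converse for bounded intervals.

Wave front conditions as a substitute for positive energy come from quantum field theory on curved spacetimes (\cite{Ra96,BFK96,SVW02}). For free fields, Sahlmann and Verch \cite{SV00} derived them for ground and KMS states, and Verch \cite{Ve94} proved the local quasi-equivalence of quasifree Hadamard states. Theorem~\ref{thm:2} is a non-abelian counterpart of Verch's theorem. Our local Hamiltonian is a Sugawara operator, written as a sum of squares in the manner of Fewster \cite{Fe00}. The recursions we use are the usual Ward identities of current algebra.

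\subsection*{Notation}
Scalar products are linear in the second argument, and $C$ denotes constants that may change from line to line. For a compact Lie algebra $\fk$, the antilinear involution $*$ of $\fk_\C$ is $-1$ on $\fk$, so that $J(\xi^*)\subseteq J(\xi)^*$. If $\fk$ is simple, $(\cdot,\cdot)$ is the invariant bilinear form on $\fk_\C$ with $(h,h)=2$ for the coroots of long roots. We write $e_p(t):=e^{ipt}$ and $\hat f(p):=\int fe_{-p}$.

\section{Currents and vacuum modules}\label{sec:1}

Let $\fk$ be compact and simple and let $U\subseteq\R^d$ be open. Every continuous $2$-cocycle on $C_c^\infty(U,\fk)$ is cohomologous to one given by a closed $1$-current (\cite[Sect.~4.2]{PS86}, \cite{Mai02}, \cite{JW13}). After adding scalars to the currents, we therefore have
\begin{equation}\label{eq:cr}
[J(\xi),J(\eta)]=J([\xi,\eta])+c(\xi,\eta),\qquad c(fa,gb)=\frac{(a,b)}{2\pi i}\,T(g\,df),
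\end{equation}
where $T$ is a real continuous linear functional on $\Omega^1_c(U)$ with $T(df)=0$. For a smooth vector $v$ and supports in a fixed compact set, $\|J(\xi_1)\cdots J(\xi_n)v\|$ is bounded by a constant times a product of $C^r$-norms, for some $r$.

For the rest of this section let $\fk=\bigoplus_i\fk_i$ be compact semisimple, with dual Coxeter numbers $h_i$. Fix levels $k_i\in\N$ and put $\kappa:=\sum_ik_i(\cdot,\cdot)_i$. Let $(b_\alpha)$ be an orthogonal basis of $\fk_\C$, adapted to the ideals, with $b_\alpha^*=b_\alpha$ and $(b_\alpha,b_\alpha)=(k_i+h_i)^{-1}$ on $\fk_i$. The affine Lie algebra has generators $a_n$ with
\[ [a_m,b_n]=[a,b]_{m+n}+m\delta_{m+n,0}\,\kappa(a,b).\]
Let $V=\bigoplus_{N\ge0}V_N$ be the module freely generated by a vector $\Omega$ with $a_n\Omega=0$ for $n\ge0$. Let $L=\bigoplus_NL_N$ be its simple quotient. We use the following facts.

\begin{itemize}
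\item[(V1)] $L$ is unitary. The kernel of $V\to L$ is generated, under the $a_{-n}$ with $n\geq1$, by the vectors $e_{-1}^{k_i+1}\Omega$, where $e$ runs through the conjugates of a highest root vector of $\fk_i$ (\cite[Cor.~10.4, Thm.~11.7]{Ka90}).
\item[(V2)] On $L_N$ we have $N=\frac12\sum_\alpha(b_\alpha)_0^2+R_N$, where $R_N:=\sum_{\alpha,\,n\ge1}(b_\alpha)_{-n}(b_\alpha)_n$. For simple $\fk$, the $\fk$-weights $\lambda$ of $L_N$ satisfy $(\lambda,\lambda)\le2kN$ (\cite[\S12.8, Prop.~11.4]{Ka90}).
\item[(V3)] We have $\|a_ny\|\le C_a\sqrt{1+|n|+N}\,\|y\|$ for $y\in L_N$, and $L$ integrates to a smooth projective representation of the loop group (\cite{GW84}). Its currents satisfy $J_0(z^na)=a_n$, and we view them on $\R$ via $z=\frac{x-i}{x+i}$. For a bounded interval $I$, the operators $e^{J_0(\xi)}$, $\xi\in C_c^\infty(I,\fk)$, generate a factor $\cA(I)$ (\cite{GF93}).
\end{itemize}

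A \emph{word} $\bm=((n_1,\alpha_1),\dots,(n_m,\alpha_m))$, with all $n_j\ge1$, has length $m$ and weight $N=\sum n_j$. Put $y_\bm:=(b_{\alpha_1})_{-n_1}\cdots(b_{\alpha_m})_{-n_m}\Omega$. There are at most $C^N$ words of weight $N$.

\begin{lem}\label{lem:frame}
Every linear functional $\ell$ on $L_N$ can be written as $\ell=\sum_\bm c_\bm\la y_\bm,\cdot\ra$, summed over the words of weight $N$, with
\[ |c_\bm|\le C^N(m!)^{-1/2}\max\nolimits_{\bm'}|\ell(y_{\bm'})|.\]
Here $C$ does not depend on $N$ or $\ell$.
\end{lem}

\begin{proof}
On each irreducible $\fk$-submodule of $L_N$, the operator $\frac12\sum(b_\alpha)_0^2$ equals $\sum_i(\lambda_i,\lambda_i+2\rho_i)/2(k_i+h_i)$. By (V2), this is at most $N\max_i\frac{k_i}{k_i+h_i}+C\sqrt N$. Moreover, $R_N$ is positive definite for $N\geq1$, because $L$ is simple. Hence $R_N\ge\eps N$ for some $\eps\in(0,1)$ and all $N$.

Put $w_\bm:=\prod_j(n_j+\dots+n_m)^{-1}\le1/m!$ and $F_N:=\sum_\bm w_\bm\la y_\bm,\cdot\ra y_\bm$. Then $F_0=1$ and $F_N=N^{-1}\sum_{\alpha,n}(b_\alpha)_{-n}F_{N-n}(b_\alpha)_n$. By induction, $F_N\ge\eps^N$.

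Write $\ell=\la\psi,\cdot\ra$. Then $\eps^N\|\psi\|^2\le\sum w_\bm|\ell(y_\bm)|^2$. We take $c_\bm:=w_\bm\la F_N^{-1}\psi,y_\bm\ra$. The bound follows from
\[ \textstyle\sum_\bm|c_\bm|^2/w_\bm=\la\psi,F_N^{-1}\psi\ra\le\eps^{-N}\|\psi\|^2.\qedhere\]
\end{proof}

\section{Localization on curves}\label{sec:2}

In this section $U=B\times I\subseteq\R^{d-1}\times\R$ is a box with coordinates $(u,t)$, over which $\mathcal K$ is trivialized. We fix a compact simple subalgebra $\fk$ of the Lie algebra of $K$. We consider the currents on $C^\infty_c(U,\fk_\C)$, normalized as in \eqref{eq:cr}, and we assume:

\begin{itemize}
\item[(H)] There are $\eps>0$ and a total set of $G_U$-smooth vectors $v$ with the following property. For every $\xi$ and every phase $\phi=t+\theta\cdot u$ with $|\theta|\le\eps$, the distance from $J(e^{ip\phi}\xi)v$ to $\C v$ is $O(p^{-\infty})$ as $p\to+\infty$.
\end{itemize}

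\subsection{The cocycle as a flux}

\begin{lem}\label{lem:flux}
For $v$ and $\phi$ as in {\rm(H)}, both $J(e^{ip\phi}\xi)v$ and $T(e^{ip\phi}\omega)$, $\omega\in\Omega^1_c(U)$, are $O(p^{-\infty})$. There are positive measures $\mu_t$ and vector measures $j_t$ on $B$, depending weakly smoothly on $t$, such that
\begin{equation}\label{eq:flux}
T(f\,dt+g\cdot du)=\int_I\big(\mu_t(f)+j_t(g)\big)dt,\quad |j_t|\le C\mu_t/\eps,\quad \tfrac{d}{dt}\mu_t(\varphi)=j_t(d\varphi).
\end{equation}
The constant $C$ depends only on $d$.
\end{lem}

\begin{proof}
Scalars drop out of commutators, and $\|J(e^{-ip\phi}\xi)v\|$ grows polynomially. So (H) implies that $\la v,[J(e^{ip\phi}fa),J(e^{ip\phi}gb)]v\ra=O(p^{-\infty})$.

For $(a,b)=0$ this says that $\la v,J(e^{2ip\phi}fg[a,b])v\ra=O(p^{-\infty})$. Such brackets span $\fk$, so the first claim follows. For $a=b$ it says that $T(e^{2ip\phi}(g\,df-f\,dg))=O(p^{-\infty})$. The forms $g\,df-f\,dg$ span $\Omega_c^1(U)$, as one sees by taking for $f$ a coordinate times $g$. This gives the second claim.

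For real $f$ and $a=a^*$, relation \eqref{eq:cr} gives
\begin{equation}\label{eq:diff}
\|J(e^{-ip\phi}fa)v\|^2-\|J(e^{ip\phi}fa)v\|^2=\frac{(a,a)}{2\pi}\,p\,T(f^2d\phi)\,\|v\|^2.
\end{equation}
Letting $p\to\infty$, we get $T(f^2d\phi)\ge0$ for all $|\theta|\le\eps$. Hence the $dt$-component of $T$ is a positive measure dominating $\eps$ times each of the other components. As $T$ is real, $T(e_p\omega)$ decreases rapidly for $p\to\pm\infty$. So $\psi\mapsto T(\psi(t)\omega)$ is given by a smooth function, which defines the slices $\mu_t$ and $j_t$. The last relation in \eqref{eq:flux} is $T(d(\varphi(u)\psi(t)))=0$.
\end{proof}

Let $\cD$ be the space of $G_U$-smooth vectors $v$ with $J(e_p\xi)v=O(p^{-\infty})$ as $p\to+\infty$, for all $\xi$. It is dense by Lemma~\ref{lem:flux}. We call $\cB\subseteq\cD$ \emph{bounded} if each of the seminorms
\[ \|J(\eta_1)\cdots J(\eta_m)v\|\quad(m\ge0),\qquad \sup\nolimits_{p\ge0}(1+p)^N\|J(e_p\xi)v\|\]
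is bounded on $\cB$. By the Banach--Steinhaus Theorem, these bounds are then controlled by $C^r$-norms of the $\eta_i$ and $\xi$, for supports in a fixed compact set.

\begin{lem}\label{lem:bdd}
If $\cB$ is bounded, then $\{(1+p)^NJ(e_p\xi)v: p\ge0,\ v\in\cB\}$ is a bounded subset of $\cD$ for all $\xi$ and $N$. In particular, $\cD$ is invariant under the currents.
\end{lem}

\begin{proof}
For a product $A$ of currents we have
\[ \|AJ(e_p\xi)v\|^2\le\|J(e_p\xi)v\|\cdot\|A^*AJ(e_p\xi)v\|.\]
The first factor decreases rapidly and the second grows polynomially. This handles the seminorms of the first kind.

With $A=J(e_{p'}\xi')$, it also shows that $J(e_{p'}\xi')J(e_p\xi)v=O((1+p+p')^{-\infty})$ for $0\le p'\le p$. For $p'>p$ we interchange the two currents. Their commutator is $J(e_{p+p'}[\xi',\xi])+c(e_{p'}\xi',e_p\xi)$. Applied to $v$, it is $O((1+p+p')^{-\infty})$ by Lemma~\ref{lem:flux}.
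\end{proof}

\subsection{Integrality and support}

\begin{prop}\label{prop:int}
Each $\mu_t$ is a locally finite sum of Dirac measures with multiplicities in $\N$.
\end{prop}

\begin{proof}
We may take $t=0$. Let $\cR$ be the algebra of Laurent polynomials in $z=\frac{t-i}{t+i}$ that vanish at $z=1$. Then $\cR=\cR_+\oplus\cR_-$, where $\cR_\pm:=\cR\cap\C[z^{\pm1}]$. Each $r\in\cR_+$ has the form $\int_0^\infty\rho(p)e_p\,dp$ with $\rho$ bounded and exponentially decreasing.

For $\zeta=\xi\otimes r$ with $\xi\in C_c^\infty(U,\fk_\C)$ and $r\in\cR$, put $\zeta^\lambda(u,t):=\xi(u,t)r(\lambda t)$. The map $\zeta\mapsto\zeta^\lambda$ preserves brackets. By \eqref{eq:flux}, as $\lambda\to\infty$,
\[ c\big((\xi\otimes r)^\lambda,(\eta\otimes s)^\lambda\big)\to\mu_0\big((\xi,\eta)|_{t=0}\big)\cdot\frac1{2\pi i}\int_\R r's\,dt .\]
The limit is the cocycle of the affinization of $C_c^\infty(B,\fk_\C)$ with respect to the invariant form $\mu_0((\cdot,\cdot))$. Let $\omega$ be the vacuum functional of this affinization. We claim that
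\begin{equation}\label{eq:scale}
\la w,J(\zeta_1^\lambda)\cdots J(\zeta_n^\lambda)v\ra\to\omega(\zeta_1|_{t=0}\cdots\zeta_n|_{t=0})\,\la w,v\ra,
\end{equation}
uniformly for $v,w$ in bounded subsets of $\cD$.

We use induction on $n$. Write $\zeta_1=\xi\otimes r_++\xi\otimes r_-$ with $r_\pm\in\cR_\pm$, and commute the first summand to the right. This produces the term
\[ \lambda^{-1}\int_0^\infty\rho(p/\lambda)\,\la w,J(\zeta_2^\lambda)\cdots J(\zeta_n^\lambda)J(e_p\xi)v\ra\,dp .\]
By Lemma~\ref{lem:bdd} and the induction hypothesis, the integrand is $O((1+p)^{-2})$ uniformly for large $\lambda$. So this term is $O(1/\lambda)$. The summand with $r_-$ is moved onto $w$ and is $O(1/\lambda)$ for the same reason. The remaining commutator terms have fewer factors, and in the limit they give the recursion that defines $\omega$. This proves \eqref{eq:scale}.

It follows that $\omega$ is positive on the algebra generated by these elements. Let $e$ be a long root vector with $(e,e^*)=1$, and let $\varphi\in C^\infty_c(B,\R)$. Applying positivity to $(\varphi e\otimes(z^{-1}-1))^m$, we see that the formal square norm of $(\varphi e)_{-1}^m\Omega$ is non-negative. This square norm is a universal polynomial in the numbers $\mu_0(\varphi^j)$. Let $\varphi$ decrease to the indicator function of a compact set $A$. The usual $\mathfrak{sl}_2$-computation gives the limit $m!\prod_{j=0}^{m-1}(\mu_0(A)-j)$. As this is non-negative for all $m$, we have $\mu_0(A)\in\N_0$.
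\end{proof}

\begin{prop}\label{prop:supp}
If $\xi$ vanishes on $\supp T$, then $J(\xi)=0$. Each point of $U$ lies in a box $B_0\times I_0$ on which $\mu_t=\sum_{i=1}^n\delta_{\gamma_i(t)}$, with $n\ge0$ and Lipschitz maps $\gamma_i\colon I_0\to B_0$. Near a dense set of its points, $\supp T$ is a single graph. Wherever it is a single graph, this graph is smooth and $T$ is a positive integer times integration over it.
\end{prop}

\begin{proof}
Let $f$ be real and vanish on $\supp T$, let $a=a^*$, and let $v,w\in\cD$. By \eqref{eq:flux} and \eqref{eq:diff}, $J(e_p fa)$ decreases rapidly on $v$ and on $w$ for \emph{both} $p\to+\infty$ and $p\to-\infty$. Let $(a,b)=0$ and let $g=1$ on $\supp f$. Then
\[ \la w,J(f[a,b])v\ra=\la w,[J(e_pfa),J(e_{-p}gb)]v\ra\to0 .\]
This proves the first claim.

Fix $(u_0,t_0)$ and choose a ball $B_0$ around $u_0$ whose closure meets $\supp\mu_{t_0}$ at most in $u_0$. By continuity and Proposition~\ref{prop:int}, for $t$ near $t_0$ the measure $\mu_t|_{B_0}$ has constant mass $n$ and is concentrated in the ball of half the radius. By \eqref{eq:flux}, $|\mu_t(\varphi)-\mu_s(\varphi)|\le C\|d\varphi\|_\infty|t-s|$. Kantorovich duality and Birkhoff's theorem on doubly stochastic matrices show that the atoms of $\mu_s$ and $\mu_t$ can be matched within distance $C|t-s|$. Matching along finer and finer partitions of $I_0$ and applying the Arzel\`a--Ascoli Theorem gives the $\gamma_i$.

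The number of distinct points $\gamma_i(t)$ is bounded and lower semicontinuous. It is therefore locally constant on a dense open set of times, and over this set $\supp T$ is locally a single graph. On a single graph we have $\mu_t=k\delta_{\gamma(t)}$. Then $\gamma$ is smooth because $\mu_t$ is weakly smooth, and \eqref{eq:flux} gives $j_t=k\dot\gamma(t)\delta_{\gamma(t)}$.
\end{proof}

\section{A local Hamiltonian}\label{sec:3}

We keep (H). We now assume that $K$ is compact, that $\fk$ is its Lie algebra, and that $T$ is the sum of the lines $\{u_i\}\times I$, $i=1,\dots,n$, with multiplicities $k_i\in\N$. By Proposition~\ref{prop:supp}, $J(\xi)$ depends only on the restriction of $\xi$ to these lines. From now on we write $\fk$ for $\fk^{\oplus n}$ and use the notation of Section~\ref{sec:1}. Thus $J$ is defined on $C_c^\infty(I,\fk_\C)$, with
\[ c(\xi,\eta)=\frac1{2\pi i}\int\kappa(\xi',\eta)\,dt.\]
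For fixed $X\in\fk$ and real $f$, put $W(f):=e^{J(fX)}$. These operators satisfy the Weyl relations, and
\begin{equation}\label{eq:conj}
W(f)^*J(\xi)W(f)=J(e^{-f\ad X}\xi)+c(\xi,fX).
\end{equation}
In particular, they preserve $\cD$.

Let $I'$ be a relatively compact subinterval of $I$. Choose $0\le\chi\in C_c^\infty(I)$ such that $\chi=1$ on $I'$ and $I'':=\{\chi>0\}$ is an interval. On $\cD$ we define
\[ q(w,v):=\sum_\alpha\int_0^\infty\la J(\chi e_pb_\alpha)w,J(\chi e_pb_\alpha)v\ra\,dp,\qquad q(v):=q(v,v).\]

\begin{lem}\label{lem:sug}
For $v,w\in\cD$ we have $q(w,J(\xi)v)-q(J(\xi^*)w,v)=\la w,J(i\chi^2\xi')v\ra$.
\end{lem}

\begin{proof}
Let $\xi=fa$ with $a\in(\fk_i)_\C$. We commute $J(\xi)$ through the two currents in $q$. The terms containing $c$ add up to
\[ \sum_\alpha\int_\R c(\chi e_pb_\alpha,\xi)\la w,J(\chi e_{-p}b_\alpha)v\ra\,dp=\frac{k_i}{k_i+h_i}\la w,J(i\chi^2\xi')v\ra,\]
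by Fourier inversion.

For the other terms we use that $\tau:=\sum b_\alpha\otimes[b_\alpha,a]$ is an antisymmetric tensor. Let $\Psi$ be the distribution on $I\times I$ given by $\Psi(\eta\otimes\eta'):=\la w,J(\eta)J(\eta')v\ra$. The integral of the remaining terms over $0\le p\le R$ is the value of $\Psi$ on $\tau$ times
\[ \chi(s)\chi(t)(f(t)-f(s))\int_0^Re^{ip(t-s)}dp=g(s,t)\big(1-e^{iR(t-s)}\big),\]
where
\[ g(s,t):=i\chi(s)\chi(t)\frac{f(t)-f(s)}{t-s}.\]
The function $g$ is smooth, so it is a rapidly convergent sum of products of test functions. Since $v,w\in\cD$, the part containing $e^{iR(t-s)}$ tends to $0$ as $R\to\infty$.

As $g$ is symmetric and $\tau$ is antisymmetric, $\Psi(g\tau)$ is half of the corresponding commutator. Using $\kappa(b_\alpha,[b_\alpha,a])=0$, we obtain
\[ \Psi(g\tau)=\tfrac12\sum_\alpha\la w,J\big(i\chi^2f'[b_\alpha,[b_\alpha,a]]\big)v\ra=\frac{h_i}{k_i+h_i}\la w,J(i\chi^2\xi')v\ra.\qedhere\]
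\end{proof}

The form $q$ is closable, because the currents have densely defined adjoints. Let $P\ge0$ be the selfadjoint operator of its closure. Let $Q$ be the domain of $P^{1/2}$ and put $U_s:=e^{isP}$. (In Sections~\ref{sec:3} and~\ref{sec:4}, $P$ and $U_s$ always denote these local objects.) The function $x:=\int dt/\chi^2$ maps $I''$ diffeomorphically onto $\R$, and we arrange that $x=t$ on $I'$. From now on we use the coordinate $x$. Then $\partial_x=\chi^2\partial_t$, and $c$ keeps its form.

\begin{prop}\label{prop:ham}
For $\xi\in C_c^\infty(\R,\fk_\C)$, the operator $J(\xi)|_\cD$ extends continuously to $Q$, and the following hold.
\begin{itemize}
\item[\rm(P1)] The commutation relations hold in the sense of forms on $Q$. For $\fk$-valued $\xi$, the extension is a restriction of the generator of $e^{sJ(\xi)}$.
\item[\rm(P2)] $|\la w,J(\xi)v\ra|\le C\|\xi\|_{L^2(dx)}\big(\|P^{1/2}w\|\|v\|+\|w\|\|P^{1/2}v\|\big)$.
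\item[\rm(P3)] $U_sJ(\xi)U_{-s}=J(\xi(\cdot-s))$ on $Q$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\xi=\chi gb_\alpha$, so that $\|g\|_{L^2(dt)}$ is a constant multiple of $\|\xi\|_{L^2(dx)}$. Splitting $g$ into positive and negative $t$-frequencies gives $\xi=\eta_++\eta_-$. For $v\in\cD$, the Cauchy--Schwarz inequality bounds both $\|J(\eta_+)v\|$ and $\|J(\eta_-^*)v\|$ by $C\|g\|_{2}\,q(v)^{1/2}$. This gives (P2) on $\cD$. We also have
\[ \|J(\eta_-)v\|^2=\|J(\eta_-^*)v\|^2+c(\eta_-^*,\eta_-)\|v\|^2.\]
So $\|J(\xi)v\|\le\nu(\xi)\|(1+P)^{1/2}v\|$ for a continuous seminorm $\nu$. The extension, (P1) and (P2) follow, since $\cD$ is dense in $Q$.

For (P3), let $f\in C^\infty_c(\R,\R)$ and put $\sigma:=-\frac{\kappa(X,X)}{4\pi}\int (f')^2dx$, so that $c(fX,f'X)=2i\sigma$. Let $v,w\in\cD$. By Lemma~\ref{lem:sug} and \eqref{eq:conj},
\[ \tfrac d{ds}\,q(W(sf)w,W(sf)v)=\la w,(iJ(f'X)+2s\sigma)v\ra.\]
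We may differentiate under the integral, because \eqref{eq:conj} and the Banach--Steinhaus Theorem make the decay in $p$ locally uniform in $s$. Hence
\begin{equation}\label{eq:WPW}
q(W(f)w,W(f)v)=q(w,v)+\la w,(iJ(f'X)+\sigma)v\ra .
\end{equation}
Thus $W(f)$ and its inverse are bounded on $Q$, and \eqref{eq:WPW} extends to $Q$.

Put $f_s:=f(\cdot-s)$. The Weyl relations give
\[ \tfrac d{ds}W(f_s)v=W(f_s)\big(-J(f_s'X)+i\sigma\big)v\]
for $v\in\cD$, and hence for $v\in Q$. For $v,w$ in the domain of $P$, this formula and \eqref{eq:WPW} show that $\la U_sw,W(f_s)U_sv\ra$ has derivative zero. So $U_sW(f)U_{-s}=W(f_s)$, and (P3) follows.
\end{proof}

\section{Positive energy implies local normality}\label{sec:4}

This section uses only (P1)--(P3), together with the smoothness of the representation on a dense subspace. Its goal is the following theorem.

\begin{thm}\label{thm:normal}
For every bounded interval $I'\subseteq\R$ there is an injective normal $*$-homomorphism $\cA(I')\to B(\cH)$ mapping $e^{J_0(\xi)}$ to $e^{J(\xi)}$ for all $\xi\in C_c^\infty(I',\fk)$.
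\end{thm}

\subsection{Energy bounds}

For $E\ge1$, let $\cH_E$ be the spectral subspace of $P$ for $[0,E]$, and put $\cF:=\bigcup_E\cH_E$. Let $v,w\in\cH_E$ have spectra in compact intervals $\Sigma_v,\Sigma_w$. By (P2) and (P3),
\begin{equation}\label{eq:block}
|\la w,J(\xi)v\ra|\le C\sqrt E\,\|\hat\xi\|_{L^2(\Sigma_v-\Sigma_w)}\|v\|\|w\|.
\end{equation}
Thus the frequency $p$ lowers the energy by $p$. We apply \eqref{eq:block} to the spectral subspaces of the intervals $[j,j+1)$. It shows that $J(\xi)$ acts on the smooth vectors of $P$, and that this action extends continuously to all $\xi$ whose derivatives of every order are square integrable. The commutation relations extend as well. If $\hat\xi$ has compact support, then $J(\xi)$ preserves $\cF$.

A \emph{Gevrey function} will mean a compactly supported function of Gevrey class $5/4$. These functions are dense in $C^\infty_c(I')$, and they include cut-off functions.

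\begin{lem}\label{lem:gev}
Fix $v\in\cF$ and a finite set of $\fk_\C$-valued Gevrey functions. For $\eta_1,\dots,\eta_m$ in this set and $n_j\ge0$,
\[ \|J(x^{n_1}\eta_1)\cdots J(x^{n_m}\eta_m)v\|\le C^{\,m+\sum n_j}(m!)^{2/3}\|v\|.\]
The same estimate holds for $J_0$ and $\Omega$.
\end{lem}

\begin{proof}
Put $\|\xi\|_*:=\sum_{j\in\Z}e^{|j|^{3/4}}\|\hat\xi\|_{L^2[j,j+1]}$. This norm is finite on Gevrey functions and submultiplicative up to a constant. Writing $x^n\eta=(x\chi_1)^n\eta$ with a Gevrey cut-off $\chi_1$, we get $\|x^n\eta\|_*\le C^{n+1}$.

Let $v\in\cH_E$, and decompose each factor into pieces with frequencies in $[j,j+1]$. Consider a product of pieces with indices $j_1,\dots,j_m$, and put $s:=\sum|j_i|$. All intermediate vectors have energy at most $E+m+s$. So \eqref{eq:block} bounds the product by $C^m(E+m+s)^{m/2}$ times the $L^2$-norms of the pieces. Now use $s^{3/4}\le\sum|j_i|^{3/4}$ and
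\[ \sup\nolimits_{s\ge0}\,(E+m+s)^{m/2}e^{-s^{3/4}}\le C^m(m!)^{2/3}.\]
For $J_0$ we argue in the same way with Fourier series on the circle and (V3).
\end{proof}

\subsection{Ward identities}

Let $\mathcal T$ be the tensor algebra over $C_c^\infty(\R,\fk_\C)$. We extend $J$ and $J_0$ multiplicatively to $\mathcal T$ and put $\omega_0(u):=\la\Omega,J_0(u)\Omega\ra$. For smooth $\zeta\colon\R\to\fk_\C$, let $\delta_\zeta$ be the derivation of $\mathcal T$ with $\delta_\zeta\eta=[\zeta,\eta]+c(\zeta,\eta)$. Then $[\delta_\zeta,\delta_{\zeta'}]=\delta_{[\zeta,\zeta']}$.

We split a test function as $\xi=\xi_++\xi_-$ into positive and negative frequencies, so that $\xi_+(x)=\frac1{2\pi i}\int\frac{\xi(y)\,dy}{y-x-i0}$. Near infinity we have $\xi_\pm=\mp\xi^\infty$, where
\[ \xi^\infty:=\frac1{2\pi i}\sum_{n\ge0}x^{-n-1}\int y^n\xi(y)\,dy .\]
We let $x^na$ act as $a_n$ on $V$. Then polynomials and the series $\xi^\infty$ act on $\overline V:=\prod_NV_N$. Define $\Gamma\colon\mathcal T\to\overline V$ by recursion on the degree:
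\begin{equation}\label{eq:Gamma}
\Gamma(1):=\Omega,\qquad\Gamma(\xi u):=\xi^\infty\Gamma(u)+\Gamma(\delta_{\xi_+}u).
\end{equation}

\begin{lem}\label{lem:Gamma}
The $\Omega$-component of $\Gamma(u)$ is $\omega_0(u)$. For every $\fk_\C$-valued polynomial $\zeta$ we have $\zeta\,\Gamma(u)=\Gamma(\delta_\zeta u)$.
\end{lem}

\begin{proof}
The functions $\xi_+$ and $\xi_-^*$ are smooth on the circle and holomorphic in the disc, so their vacuum currents annihilate $\Omega$. Hence $\omega_0(\xi u)=\omega_0(\delta_{\xi_+}u)$. By \eqref{eq:Gamma}, the $\Omega$-component of $\Gamma$ obeys the same recursion.

The second claim holds for $u=1$, and we use induction on the degree. The Cauchy integral shows that
\[ \rho:=[\zeta,\xi_+]-[\zeta,\xi]_+=[\zeta,\xi]^\infty-[\zeta,\xi^\infty]\]
is a polynomial. The central term in the affine bracket of $\zeta$ and $\xi^\infty$ is the coefficient of $x^{-1}$ in $\kappa(\zeta',\xi^\infty)$, which equals $c(\zeta,\xi)$. Therefore
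\begin{align*}
\zeta\,\Gamma(\xi u)={}&\xi^\infty\Gamma(\delta_\zeta u)+\big([\zeta,\xi]^\infty-\rho+c(\zeta,\xi)\big)\Gamma(u)\\
&+\Gamma(\delta_{\xi_+}\delta_\zeta u)+\Gamma(\delta_{[\zeta,\xi]_+}u)+\Gamma(\delta_\rho u).
\end{align*}
The two terms containing $\rho$ cancel by the induction hypothesis. What remains is $\Gamma(\delta_\zeta(\xi u))$.
\end{proof}

For $u\in\mathcal T$, let $Y_E(u)\in B(\cH_E)$ be the compression of $J(u)$ to $\cH_E$. The next lemma shows that it depends only on $\Gamma(u)$.

\begin{lem}\label{lem:Phi}
There are linear maps $\Phi_E\colon V\to B(\cH_E)$, compatible with compression, such that
\begin{equation}\label{eq:Phi}
Y_E(u)=\sum_N\Phi_E(\Gamma(u)_N),\qquad\|\Phi_E(y_\bm)\|\le(CE)^NN^{-N/2}
\end{equation}
for all words of weight $N\geq1$. The constant $C$ does not depend on $E$. The kernel of $\Phi_E$ is invariant under the $a_{-n}$, $n\ge1$.
\end{lem}

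\begin{proof}
Recall that $(x+i0)^{-n}=\frac{(-i)^n}{(n-1)!}\int_0^\infty p^{n-1}e^{ipx}dp$ for $n\geq1$. Let $\varphi_n$ be the same integral taken over $[0,E+1]$, and put
\[ A(a_{-n}):=J(\varphi_na)|_{\cH_E}\in B(\cH_E).\]
Frequencies above $E$ annihilate $\cH_E$, and $c$ vanishes on pairs of functions with positive frequencies. The Fourier transforms of $\varphi_n\varphi_m$ and $\varphi_{n+m}$ agree on $[0,E]$. Hence $A$ is a representation of $\mathfrak n:=x^{-1}\fk_\C[x^{-1}]$. So is $A'(a_{-n}):=A((a^*)_{-n})^*$.

Let $\mathfrak n$ act on $B(\cH_E)$ by $\eta\cdot Y:=A'(\eta)Y-YA(\eta)$. As $V$ is a free $U(\mathfrak n)$-module on $\Omega$, there is a unique $\mathfrak n$-module map $\Phi_E$ with $\Phi_E(\Omega)=1$. These maps are compatible with compression, because $A$ does not raise the energy.

For $\tau>0$, conjugating $A(a_{-n})$ by $e^{\tau P}$ multiplies $\hat\varphi_n$ by $e^{-\tau p}$. So \eqref{eq:block} gives
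\[ \|e^{\tau P}A(a_{-n})e^{-\tau P}\|\le C_a\sqrt E\,\tau^{1/2-n}.\]
Applying this to $e^{-\tau P}\Phi_E(y_\bm)e^{-\tau P}$, we get
\[ \|\Phi_E(y_\bm)\|\le e^{2\tau E}(C\sqrt E)^m\tau^{m/2-N}.\]
The choice $\tau=N/E$ and the inequality $m\le N$ give the estimate in \eqref{eq:Phi}.

Finally, expand $\hat\xi$ in its Taylor series at $0$. This gives $J(\xi_+)|_{\cH_E}=-A(\xi^\infty)$, with a norm convergent series on the right. Taking adjoints, we see that the compression of $J(\xi_-)$ is $A'(\xi^\infty)$. From
\[ J(\xi u)=J(\xi_-)J(u)+J(u)J(\xi_+)+J(\delta_{\xi_+}u)\]
we obtain $Y_E(\xi u)=\xi^\infty\cdot Y_E(u)+Y_E(\delta_{\xi_+}u)$. This is the recursion \eqref{eq:Gamma}. Each $\Gamma(u)$ is a finite linear combination of terms $\xi_1^\infty\cdots\xi_m^\infty\Omega$, and the coefficients of each $\xi_j^\infty$ grow at most exponentially. So all series converge absolutely, and the first formula in \eqref{eq:Phi} follows by induction.
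\end{proof}

\subsection{Null vectors}

\begin{lem}\label{lem:null}
Each $\Phi_E$ factors through the simple quotient $L$.
\end{lem}

\begin{proof}
Let $e$ be a long root vector of $\fk_i$ with coroot $h=h^*$, and put $k:=k_i$ and $m:=k+1$. By (V1) and Lemma~\ref{lem:Phi}, it suffices to show that $\Phi_E(e_{-1}^m\Omega)=0$. These operators define one sesquilinear form $Z$ on $\cF$, of norm at most $(CE)^m$ on $\cH_E$.

Let $f_\eps$ be $2\pi i$ times an approximate identity with supports shrinking to $0$. Since $[e,e]=0$ and $\kappa(e,e)=0$, no derivation terms occur in \eqref{eq:Gamma} for $e$-valued test functions. So \eqref{eq:Phi} gives, for smooth $g_j$ and $v,w\in\cF$,
\[ \la w,J(g_1f_\eps e)\cdots J(g_mf_\eps e)v\ra\to g_1(0)\cdots g_m(0)\,Z(w,v).\]

Fix $E$. For $\Lambda>E+1$ put $l:=\log\frac{\Lambda}{E+1}$, $\phi:=\int_{E+1}^\Lambda e_p\,\frac{dp}p$ and $b:=J(\phi h)$. Then $b$ annihilates $\cH_E$, we have $[b,b^*]=2kl$, and $\phi(0)=l$. Since $[b,J(fe)]=2J(\phi fe)$, the limit above shows that
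\[ Z(b^*w,v)-Z(w,bv)=2ml\,Z(w,v)\qquad\mbox{for }v,w\in\cF.\]
For unit vectors $v,w\in\cH_E$ we conclude that $Z(b^{*n}w,v)=(2ml)^nZ(w,v)$. The vector $b^{*n}w$ lies in $\cH_{E+n\Lambda}$ and has square norm $n!(2kl)^n$. With $\lambda:=2m^2l/k$ we thus have
\[ \frac{\lambda^n}{n!}\,|Z(w,v)|^2\le\big(C(E+n\Lambda)\big)^{2m}.\]
Take $n=\lfloor\lambda\rfloor$ and let $\Lambda\to\infty$. Up to powers of $\log\Lambda$, the factor $\lambda^n/n!$ grows like $\Lambda^{2m^2/k}$, and the right-hand side grows like $\Lambda^{2m}$. As $m>k$, we get $Z(w,v)=0$.
\end{proof}

\subsection{Expansion around the vacuum}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Fix a unit vector $v\in\cH_E$. By Lemma~\ref{lem:null}, $\la v,\Phi_E(\cdot)v\ra$ is a functional on $L$. We apply Lemma~\ref{lem:frame} to its restriction to each $L_N$. By \eqref{eq:Phi}, the coefficients satisfy
\begin{equation}\label{eq:coef}
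|c_\bm|\le C^NN^{-N/2}(m!)^{-1/2}.
\end{equation}
For a word $\bm$ put $\zeta_j:=x^{n_j}b_{\alpha_j}$. Lemma~\ref{lem:Gamma} gives $\la y_\bm,\Gamma(u)_N\ra=\omega_0(\delta_{\zeta_m}\cdots\delta_{\zeta_1}u)$. Hence
\begin{equation}\label{eq:series}
\la v,J(u)v\ra=\sum_\bm c_\bm\,\omega_0(\delta_{\zeta_m}\cdots\delta_{\zeta_1}u)\qquad\mbox{for }u\in\mathcal T.
\end{equation}

Let $\chi_0$ be a real Gevrey function equal to $1$ on $I'$. If $u$ is supported in $I'$, then $J_0(\delta_\zeta u)=[J_0(\chi_0\zeta),J_0(u)]$. Expanding the iterated commutator, we get
\[ \omega_0(\delta_{\zeta_m}\cdots\delta_{\zeta_1}u)=\sum_{r=1}^{2^m}\pm\la\psi'_{\bm,r},J_0(u)\psi_{\bm,r}\ra .\]
The vectors $\psi'_{\bm,r}$ and $\psi_{\bm,r}$ arise from $\Omega$ by applying the $m$ operators $J_0(\chi_0\zeta_j)$, distributed between the two. Lemma~\ref{lem:gev} gives $\|\psi'_{\bm,r}\|\|\psi_{\bm,r}\|\le C^N(m!)^{2/3}$. By \eqref{eq:coef}, and since $\sum_NC^NN^{-N/2}(N!)^{1/6}<\infty$, the formula
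\[ \omega_v(A):=\sum_{\bm,r}\pm c_\bm\la\psi'_{\bm,r},A\psi_{\bm,r}\ra\]
defines a normal functional on $\cA(I')$.

Now let $\xi_j=f_jX_j$, $j=1,\dots,l$, with $X_j\in\fk$ and real Gevrey functions $f_j$ supported in $I'$. For $\mathbf n\in\N_0^l$ put $u_{\mathbf n}:=\xi_1^{n_1}\cdots\xi_l^{n_l}$. By Lemma~\ref{lem:gev} and (P1),
\[ e^{J(\xi_1)}\cdots e^{J(\xi_l)}v=\sum_{\mathbf n}\frac{J(u_{\mathbf n})v}{\mathbf n!},\]
and the corresponding expansion holds for $J_0$ on each $\psi_{\bm,r}$. The same lemma gives
\[ \|\psi'_{\bm,r}\|\,\|J_0(u_{\mathbf n})\psi_{\bm,r}\|\le C^{N+|\mathbf n|}\,(m!\,|\mathbf n|!)^{2/3}.\]
So the sum over $\mathbf n$, $\bm$ and $r$ converges absolutely, and \eqref{eq:series} yields
\begin{equation}\label{eq:normal}
\la v,e^{J(\xi_1)}\cdots e^{J(\xi_l)}v\ra=\omega_v\big(e^{J_0(\xi_1)}\cdots e^{J_0(\xi_l)}\big).
\end{equation}

The operators $e^{J(fX)}$ and $e^{J_0(fX)}$ define two unitary representations of the free group on the symbols $(f,X)$. By \eqref{eq:normal}, a dense set of vectors of the first gives states that are normal for the second. So the first is quasi-contained in the second. That is, there is a normal homomorphism with $e^{J_0(fX)}\mapsto e^{J(fX)}$ for all real Gevrey functions $f$ supported in $I'$.

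By strong continuity this extends to all $f\in C_c^\infty(I',\R)$. The currents of $\fk$-valued functions are essentially skew-adjoint on the smooth vectors, so the Trotter formula extends it to all $\xi\in C^\infty_c(I',\fk)$. The homomorphism is injective because $\cA(I')$ is a factor.
\end{proof}

\section{Proofs of the main theorems}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Choose coordinates around $x$ with $-dt\notin\Lambda_x$. As $\Lambda$ is closed, (H) holds on a small box $U$, for every compact simple subalgebra $\fk$ of the Lie algebra of $K$. This Lie algebra contains a directed family of compact simple subalgebras with dense union.

Each member of the family has its own current $T$. The commutators $[J(fa),J(ga)]$ do not depend on the splitting, and they determine $T$. So all these currents are positive multiples of each other and have the same support $S$. The same commutators show that $S$ lies in the support of $\pi$.

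A section vanishing on $S$ is the limit of its orthogonal projections to the subalgebras of the family. These projections also vanish on $S$, so they act by scalars by Proposition~\ref{prop:supp}. Hence the section acts by a scalar, and $S$ is the support of $\pi$ in $U$. After shrinking $U$, the remaining claims are contained in Proposition~\ref{prop:supp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
(a) Near such a point, $S$ is a single smooth graph $u=\gamma(t)$. Replacing $u$ by $u-\gamma(t)$ makes it a line. This changes neither $t$ nor $\cD$, and Section~\ref{sec:3} uses (H) only through $\cD$ and Proposition~\ref{prop:supp}. Proposition~\ref{prop:ham} and Theorem~\ref{thm:normal} now give the claim.

(b) Suppose that $\pi$ has spectrum in $\Lambda_{\mathbf v}$. On a small flow box, (H) then holds for every $\eps$. By \eqref{eq:flux}, $j_t=0$ and $\mu_t$ is constant. So $T$ is a locally finite sum of orbit segments. We shrink $B$ until it contains at most one atom, and apply (a).

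Conversely, let $\pi$ be of vacuum type on a flow box $U$ along one orbit segment. Then $\pi|_{G_U}$ is contained in a multiple of the pull-back of the vacuum representation. The vector $\Omega$ is smooth for this pull-back, and $J_0(e_p\xi)\Omega=O(p^{-\infty})$ as $p\to+\infty$. Hence $\WF[\Omega]\subseteq\Lambda_{\mathbf v}$. The same holds for the loop group translates of $\Omega$, which are total, and for their projections to a subrepresentation. If there is no segment, $\pi|_{G_U}$ is trivial and there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Here $P$ is again the given Hamiltonian. Over a flow box $U$ we trivialize $\mathcal K$ so that the flow acts by translations. Then $[P,J(\xi)]=J(i\partial_t\xi)+\nu(\xi)$ with a continuous linear functional $\nu$. Since $\partial_t$ has a continuous left inverse on $\g_U$, we can change the splitting so that $\nu=0$.

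Let $E_q:=e^{i\la q,\cdot\ra}$, where the $t$-component of $q$ satisfies $q_t\ge\eps|q|$. For a smooth vector $w$,
\begin{equation}\label{eq:shift}
(P+q_t)J(E_q\xi)w=J(E_q\,i\partial_t\xi)w+J(E_q\xi)Pw .
\end{equation}
Take $w=\int\rho(s)U_sw_0\,ds$, with $w_0$ smooth and $\rho\in C_c^\infty(\R)$. The vectors $P^jw$ have the same form, with $\rho$ replaced by multiples of its derivatives. So the order of the distributions $\xi\mapsto J(\xi)P^jw$ on a compact set is bounded independently of $j$. Iterating \eqref{eq:shift} gives
\begin{equation}\label{eq:poly}
\|(P+q_t)^NJ(E_q\xi)w\|\le C_N|q|^r\qquad\mbox{for } |q|\geq1,
\end{equation}
with $r$ independent of $N$. If $P$ is bounded from below, then $J(E_q\xi)w=O(|q|^{-\infty})$. So $\WF[w]\subseteq\Lambda_{\mathbf v}$, and these vectors $w$ are dense.

In the KMS case, let $w$ be the KMS vector. It satisfies \eqref{eq:poly}, because $Pw=0$. So the component of $J(E_q\xi)w$ in the spectral subspace $P\ge-q_t/2$ is $O(|q|^{-\infty})$. The modular operator is $e^{-\beta P}$, and the Tomita operator is closed. Therefore
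\[ \|e^{-\beta P/2}J(\xi)w\|=\|J(\xi^*)w\|.\]
Hence the component in $P<-q_t/2$ has norm at most $Ce^{-\beta q_t/4}|q|^r$. Thus $\WF[w]\subseteq\Lambda_{\mathbf v}$, and the same holds for the total set $\pi(G)w$.

In both cases (H) holds on every flow box, for every $\eps$. As in the proof of Theorem~\ref{thm:2}(b), the support is a locally finite union of orbit segments there. Theorem~\ref{thm:1} and a partition of unity show that sections vanishing on the support act by scalars. A relatively compact sub-box meets only finitely many of the segments. For compact $K$, Proposition~\ref{prop:ham} and Theorem~\ref{thm:normal} then give the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:4}]
Part (a) is the case $M=\R$ of Theorem~\ref{thm:3}. In (b), the support is a compact one-dimensional manifold, hence a finite union of periodic orbits. The sections over each of them form a twisted loop algebra. In (c), the representation has spectrum in $\Lambda_{\mathbf v}$ for every future directed timelike $\mathbf v$. Near any point, its support is therefore a locally finite union of orbit segments for each of two nowhere parallel vector fields. So the support is empty.
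\end{proof}

\section{Perspectives and open problems}\label{sec:6}

\begin{prob}
The arcs in Theorem~\ref{thm:1} can meet. For example, one can take a tensor product of vacuum representations along smooth graphs that cross or touch. Theorem~\ref{thm:2} says nothing at the meeting points. Which representations occur there?
\end{prob}

\begin{prob}
For infinite-dimensional $K$ we prove localization, but not local normality. The constants in Lemma~\ref{lem:frame} depend on $\fk$. Are the semibounded representations of \cite{Ne14} of vacuum type, and does a suitable uniform wave front condition characterize this?
\end{prob}

\begin{prob}
Corollary~\ref{cor:4}(a) concerns bounded intervals only. Which positive energy representations are also normal on half-lines, and hence solitons in the sense of \cite{He19,DIT20}?
\end{prob}

\end{document}
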